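\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,hyperref}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{fibtheorem*}{Fibration Theorem}
\newtheorem*{chartheorem*}{Characterization Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand\FF{\mathbf{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\TT{\mathbb{T}}
\newcommand\OOO{\mathscr{O}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\PSp{\operatorname{PSp}}
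\newcommand\Cr{\operatorname{Cr}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Sym{\operatorname{Sym}}

\title[Almost simple subgroups of the space Cremona group]{Almost simple subgroups of the space Cremona group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuentes showed that $\mathfrak{S}_5$, $\mathfrak{S}_6$, $\PGL_2(\FF_7)$ and $\PGL_2(\FF_9)$ are the only finite almost simple, non-simple subgroups of the complex space Cremona group, and that the last two are unique up to conjugation. We give a shorter proof that needs no computer. Bogomolov's inequality controls the non-Gorenstein Fano models, and an equivariant smoothing reduces the Gorenstein ones to smooth Fano threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We start from Prokhorov's list of the simple groups that act birationally on $\PP^3$.

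\begin{theorem*}[\cite{Pro12}]
Up to isomorphism, the finite non-abelian simple subgroups of $\Cr_3(\CC)=\operatorname{Bir}(\PP^3)$ are
$\mathfrak{A}_5$, $\PSL_2(\FF_7)$, $\mathfrak{A}_6$, $\mathfrak{A}_7$, $\SL_2(\FF_8)$ and $\PSp_4(\FF_3)$.
\end{theorem*}

A group lying between a finite non-abelian simple group $A$ and $\Aut(A)$ is called almost simple with socle $A$. The next theorem is due to Fuentes. We give it a new proof.

\begin{maintheorem*}[\cite{Fue}]
A finite subgroup of $\Cr_3(\CC)$ that is almost simple but not simple is isomorphic to
$$\mathfrak{S}_5,\qquad\mathfrak{S}_6,\qquad\PGL_2(\FF_7)\qquad\text{or}\qquad\PGL_2(\FF_9).$$
For $q=7$ and for $q=9$, the subgroups of $\Cr_3(\CC)$ isomorphic to $\PGL_2(\FF_q)$ form exactly one conjugacy class.
\end{maintheorem*}

The groups $\mathfrak{S}_5\subset\mathfrak{S}_6$ act on the quadric $\{\sum x_i=\sum x_i^2=0\}\subset\PP^5$. The other two groups act on the following threefolds.

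\begin{example*}
The flag threefold $W=\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\PP^2\times\PP^2$ is rational. Its automorphism group $\PGL_3(\CC)\rtimes\mumu_2$ contains $\PGL_2(\FF_7)$ and $\PGL_2(\FF_9)$; see Lemma~\ref{lemma:W}.
\end{example*}

\begin{example*}
Index the coordinates of $\PP^6$ by the points of $\PP^2(\FF_2)$. Put $p_k=\sum x_i^k$, and let $c=\sum x_ix_jx_l$ be the sum over the seven lines $\{i,j,l\}$. We will see that $\PGL_2(\FF_7)$ acts on the two sextics
$$X_\pm=\Big\{p_1=p_2=p_3\pm\tfrac{3}{\sqrt2}\,c=0\Big\}\subset\PP^6.$$
They appear in \cite{Fue}, where their discovery by computer is credited to Zhijia Zhang.
\end{example*}

As in \cite{Fue}, we first reduce the Main Theorem to three groups. Let $G\subset\Cr_3(\CC)$ be almost simple with socle $A\neq G$. Suppose that $A$ is $\mathfrak{A}_7$, $\PSp_4(\FF_3)$ or $\SL_2(\FF_8)$. By \cite[Theorem~1.5]{Pro12} and \cite{Bea}, the action of $A$ is regularized on $\PP^3$ (for the first two groups), on the Burkhardt quartic (for the second), or on a smooth prime Fano threefold of genus $7$ (for the third). These models are $A$-birationally superrigid \cite[Theorem~4.3]{BCDP}, so $G$ acts biregularly. On $\PP^3$ and on the quartic this is impossible, because the outer automorphism of $A$ changes the relevant projective representation of dimension $4$ or $5$ \cite{Atlas}. In the last case $G$ acts faithfully on a curve of genus $7$ \cite[Corollary~4.3.5]{KPS}, and the Hurwitz bound gives $|G|\leqslant504=|A|$, a contradiction.

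So $A$ is $\mathfrak{A}_5$, $\PSL_2(\FF_7)$ or $\mathfrak{A}_6\simeq\PSL_2(\FF_9)$. Hence $G$ is $\mathfrak{S}_5$, $\mathfrak{S}_6$, $\PGL_2(\FF_7)$, $\PGL_2(\FF_9)$, the Mathieu group $M_{10}$, or $\Aut(\mathfrak{A}_6)\supset M_{10}$. From now on,
\begin{center}
\emph{$G$ is one of the groups $\PGL_2(\FF_7)$, $\PGL_2(\FF_9)$, $M_{10}$.}
\end{center}

\begin{fibtheorem*}
A rationally connected threefold with a faithful action of $G$ has no dominant $G$-equivariant rational map to a curve or a surface whose general fiber is rationally connected.
\end{fibtheorem*}

\begin{chartheorem*}
Every $G\QQ$-Fano threefold is isomorphic to $W$, $X_+$ or $X_-$. In the last two cases $G=\PGL_2(\FF_7)$ and the threefold is irrational.
\end{chartheorem*}

By these two theorems and the equivariant Minimal Model Program, every embedding $G\hookrightarrow\Cr_3(\CC)$ is regularized on $W$. The Main Theorem then follows from Lemma~\ref{lemma:W}.

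Both theorems are proved in \cite{Fue}, the second up to $G$-birational equivalence. That proof, the only earlier one we know, builds on \cite{Pro12,Pro21,CPP}. It goes genus by genus through the extremal contractions of $\QQ$-factorializations and through configurations of surfaces of small degree, and it uses Sarkisov links in the non-Gorenstein case. We need none of these steps and quote no result from \cite{Fue} or \cite{CPP}. We treat the three groups together, using two observations.
\begin{itemize}
\item The Fibration Theorem forces the tangent sheaf of a $G\QQ$-Fano threefold to be semistable. Bogomolov's inequality then shows that many non-Gorenstein points leave very few anticanonical sections.
\item A Gorenstein $G\QQ$-Fano threefold has at most as many singular points as it has moduli. In genus at least $7$ the stabilizers of these points are therefore large, so large that the threefold can be smoothed together with its action.
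\end{itemize}

The tools have the following origins. Combining Bogomolov's inequality with Reid's Riemann--Roch formula is Kawamata's idea \cite{Kaw}; see also \cite{KMMT}. Finite groups acting on dual complexes, which we use in Proposition~\ref{prop:pairs}, are studied in \cite{Log,LPT}. The first order smoothings come from \cite{NS,Nam,FL}, and equivariant smoothings of cyclic covers occur in \cite{Min}. The irrationality proof follows the method of \cite{Bea}, as does the one in \cite{Fue}.

Section~\ref{section:groups} contains the Fibration Theorem and its consequences. Sections~\ref{section:Gor} and~\ref{section:nonGor} prove the Characterization Theorem for Gorenstein and for non-Gorenstein threefolds.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item Varieties are projective and defined over $\CC$, and $\mumu_n$ is cyclic of order $n$.
\item $A=\PSL_2(\FF_q)$, with $q\in\{7,9\}$, is the socle of $G$, and $\tau$ is an element of $G\setminus A$. An action of $G$ is faithful as soon as $A$ acts non-trivially.
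\item $G_P$ is the stabilizer of a point $P$. If $G$ acts faithfully on an irreducible variety, then $G_P$ acts faithfully on the Zariski tangent space at $P$.
\item A $G\QQ$-Fano threefold is a terminal Fano threefold $X$ with a faithful action of $G$ such that $\operatorname{rk}\operatorname{Cl}(X)^G=1$.
\item For a Fano threefold $X$ we write $V=H^0(X,-K_X)$. If $X$ is canonical and Gorenstein, its genus is $g=\frac12(-K_X)^3+1$, and $\dim V=g+2$.
\item The average of a divisor $D$ is $\frac1{|G|}\sum_{\gamma\in G}\gamma(D)$.
\end{itemize}

\section{Geometry of the groups \texorpdfstring{$\PGL_2(\FF_7)$, $\PGL_2(\FF_9)$ and $M_{10}$}{PGL(2,7), PGL(2,9) and M10}}
\label{section:groups}

\subsection{Representations and subgroups}

The following facts are read from the character tables and the lists of maximal subgroups in \cite{Atlas}.

\begin{lemma}
\label{lemma:atlas}
\leavevmode
\begin{enumerate}
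\item A non-trivial irreducible projective representation of $A$ has dimension at least $3$. If its dimension is at most $5$, it is not equivalent to its twist by $\tau$. Hence $A$ acts trivially in every linear or projective representation of $G$ of dimension at most $5$.
\item The non-trivial projective representations of $A$ of dimension $3$ come from faithful representations $U$ of $A$ if $q=7$, and of $3.A$ if $q=9$. The group $\Out(A)$ permutes them simply transitively. The module $\Sym^2U$ is irreducible, and $\Sym^3U$ has no invariants. If $G=\PGL_2(\FF_q)$, then $U^\tau\simeq U^\vee$. If $G=M_{10}$, then $U^\tau$ and $U$ have the same central character.
\item A faithful irreducible representation of $G$ has dimension at least $q-1$. If its dimension is at most $9$, then its restriction to $A$ is irreducible, or $q=7$ and the restriction is $U\oplus U^\vee$. For $q=9$, those of dimension $9$ restrict to $\mathfrak{A}_5$ as a sum of irreducible representations of dimensions $4$ and $5$.
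\item The subgroups of $G$ of index at most $19$ are $G$, $A$ and the following:
\begin{itemize}
\item a group $B$ of index $q+1$, which has a normal subgroup $(\FF_q,+)$ and permutes the non-trivial characters of this subgroup transitively;
\item for $q=7$, the groups $\mathfrak{S}_4$ and $\mumu_7\rtimes\mumu_3$, of indices $14$ and $16$;
\item for $q=9$, the group $\mathfrak{A}_5$, of index $12$.
\end{itemize}
\end{enumerate}
\end{lemma}

Note that every action of $A$ on a smooth curve of genus at most $1$ is trivial.

\begin{lemma}[{cf. \cite[Section~2.2]{Fue}}]
\label{lemma:W}
The group $\Aut(W)$ contains exactly one conjugacy class of subgroups isomorphic to $\PGL_2(\FF_q)$, and no subgroup isomorphic to $M_{10}$.
\end{lemma}

\begin{proof}
The subgroups of $\Aut(W)$ isomorphic to $A$ lie in $\PGL_3(\CC)$. By Lemma~\ref{lemma:atlas}(2) and Schur's lemma, they form one conjugacy class in $\PGL_3(\CC)$ and are self-normalizing there. So the normalizer of $A$ in $\Aut(W)$ contains $A$ with index $2$. Its elements outside $A$ exchange the factors of $\PP(U)\times\PP(U^\vee)$, hence twist $U$ into $U^\vee$. By Lemma~\ref{lemma:atlas}(2), the normalizer is $\PGL_2(\FF_q)$. Any copy of $G$ in $\Aut(W)$ must equal the normalizer of its socle.
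\end{proof}

\subsection{Proof of the Fibration Theorem}

By \cite{DI}, a smooth del Pezzo surface with a faithful action of $A$ is either $\PP^2$ or of degree $2$. In both cases $A$ acts faithfully on a plane canonically attached to the surface: the surface itself, or its anticanonical image. So $G$ does not act faithfully on a del Pezzo surface, by Lemma~\ref{lemma:atlas}(1). Neither does it act faithfully on a conic bundle over $\PP^1$, since $A$ would act trivially on the base and then on the fibers. Thus
\begin{equation}
\label{eq:Cr2}
G\text{ does not embed into }\Cr_2(\CC).
\end{equation}

Let $X\dashrightarrow Z$ be a map as in the theorem. Then $Z$ is rational, so $A$ acts trivially on $Z$ and faithfully on a general fiber. This fiber cannot be a rational curve. Hence $Z=\PP^1$, and after running the $G$-equivariant Minimal Model Program over $Z$ we may assume that $X\to Z$ is a del Pezzo fibration.

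The planes attached to the smooth fibers form a family of projective representations $\rho_z$ of $A$ over a connected curve. Representations of a finite group are rigid, so all $\rho_z$ are equivalent. But $\tau$ identifies $\rho_z$ with the twist of $\rho_{\tau(z)}$ by $\tau$. This contradicts Lemma~\ref{lemma:atlas}(1). \qed

\subsection{Actions on Fano threefolds}

In this subsection $X$ is a $G\QQ$-Fano threefold. We draw three consequences from the Fibration Theorem.

\begin{proposition}
\label{prop:Bogomolov}
One has $(-K_X)^3\leqslant3(-K_X)\cdot c_2(X)$.
\end{proposition}

\begin{proof}
Suppose that $T_X$ is not slope semistable with respect to $-K_X$. Its maximal destabilizing subsheaf $\mathscr{F}$ is $G$-invariant, has rank $1$ or $2$, and has slope $\mu(\mathscr{F})>\mu(T_X)>0$. It is a foliation: in rank $2$, the map $\wedge^2\mathscr{F}\to T_X/\mathscr{F}$ given by the Lie bracket vanishes because $2\mu(\mathscr{F})>\mu(T_X/\mathscr{F})$.

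On a general complete intersection curve of large degree, $\mathscr{F}$ is semistable \cite[Theorem~7.1.1]{HL} of positive degree, hence ample. By the theorem of Bogomolov and McQuillan, in the form \cite[Theorem~1]{KST}, the general leaf of such a foliation is algebraic with rationally connected closure. The rational map to the space of leaves contradicts the Fibration Theorem.

So $T_X$ is semistable, and so is its restriction to a general $S\in|-nK_X|$ for $n$ large and divisible. The surface $S$ avoids $\Sing(X)$. Bogomolov's inequality \cite[Theorem~3.4.1]{HL} for the rank $3$ bundle $T_X|_S$ reads $c_1^2\leqslant3c_2$.
\end{proof}

\begin{proposition}
\label{prop:pairs}
Let $D\sim_\QQ-K_X$ be an effective $G$-invariant $\QQ$-divisor. Then $(X,D)$ is plt. If it is not klt, then $D$ is a prime divisor that has at most Du Val singularities and is not uniruled.
\end{proposition}

\begin{proof}
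Assume first that $(X,D)$ is log canonical but not klt. Let $(\widetilde X,\widetilde D)$ be its crepant pull-back to an equivariant log resolution. Let $E$ be the sum of the components of $\widetilde D$ with coefficient $1$.

\emph{Step 1: $E$ is irreducible or has two disjoint components.}
By Koll\'ar and Xu \cite{KX} (see also \cite[Theorem~1.6.2]{LPT}), the dual complex of $E$ is homeomorphic to the quotient of a sphere of dimension at most $2$ by a finite orthogonal group. So it is a point, two points, an interval, a circle, a disc, a sphere or a real projective plane. A finite group acting faithfully on one of these spaces embeds into $\mathrm{O}_3(\mathbb{R})$. Hence $A$ acts trivially on the complex, that is, it preserves every stratum of $E$.

Suppose that two components $E_1,E_2$ meet, and let $C$ be a component of $E_1\cap E_2$. The Minimal Model Program leading from $\widetilde X$ to a dlt modification of $(X,D)$ is an isomorphism at the generic point of $C$. Adjunction on that modification shows that $C$ has genus at most $1$. So $A$ fixes a point $P\in C$ and preserves the flag $T_PC\subset T_PE_1\subset T_P\widetilde X$. Then $A$ is abelian, which is absurd. Thus the complex consists of one or two points.

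Raise to $1-\varepsilon$ the coefficients in $\widetilde D$ of all exceptional divisors not in $E$, and run the equivariant Minimal Model Program over $X$. It contracts exactly these divisors. We get a $G\QQ$-factorial plt pair $(Y,D_Y)$, crepant over $(X,D)$, and we write $E=\lfloor D_Y\rfloor$ again.

\emph{Step 2: $E$ is irreducible.}
Suppose not, and run the equivariant Minimal Model Program for $K_Y+D_Y-E\equiv-E$. Its steps are crepant for $(Y,D_Y)$. So the pair stays plt, and the two components stay disjoint, as long as neither is contracted. A contracted $G$-orbit $F\subset E$ would be covered by curves $C$ with $F\cdot C<0<E\cdot C$, which is impossible as $E-F$ is disjoint from $F$. We end with a $G$-Mori fiber space, and its base is a point by the Fibration Theorem. On this model $E$ is ample and disconnected, a contradiction.

\emph{Step 3: $D=E$.}
The kernel of the action of $G$ on $E$ is cyclic, hence trivial. On the minimal resolution $E'$ of the normal surface $E$, adjunction gives a klt pair $(E',\Theta)$ with $\Theta\geqslant0$ and $K_{E'}+\Theta\sim_\QQ0$. If $E'$ is uniruled, then by the canonical bundle formula it is rational or ruled over an elliptic curve. The first case contradicts \eqref{eq:Cr2}. In the second, $A$ would act trivially on the base and on the fibers.

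So $E$ is not uniruled, and therefore $\Theta=0$. This means that $E$ has at most Du Val singularities and the different is zero. Exceptional divisors over a terminal threefold are uniruled, so $E$ is a divisor on $X$ and $Y=X$. If $D-E$ were non-zero, it would be ample and would contribute to the different. Thus $D=E$.

Finally, suppose that $(X,D)$ has log canonical threshold $t<1$. Let $D'$ be the average of $\frac1nS$ for a general $S\in|-nK_X|$, with $n$ large and divisible. Then $(X,tD+(1-t)D')$ is log canonical and not klt, but its boundary is not a prime divisor. This contradicts the case already treated.
\end{proof}

\begin{proposition}
\label{prop:Aut}
If $X\not\simeq W$, then $H^0(X,T_X)=0$.
\end{proposition}

\begin{proof}
Suppose that the connected linear algebraic group $H=\Aut^0(X)$ is non-trivial. Its orbits are unirational and are permuted by $G$. The Fibration Theorem, applied to the rational quotient by $H$, shows that there is an open orbit.

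Suppose that this orbit has non-empty complement. On the normalized blow-up of the complement, choose a prime divisor $F$ lying over it. Take $v_1,v_2,v_3\in H^0(X,T_X)$ with $s=v_1\wedge v_2\wedge v_3\neq0$, and let $D$ be the average of $\operatorname{div}(s)\in|-K_X|$. All global vector fields are tangent to $F$, so $s$ and its translates vanish along $F$. Thus $F$ has coefficient at least $1$ in the crepant pull-back of $D$. By Proposition~\ref{prop:pairs}, $F=D$ is a surface in $X$ that is not uniruled. Hence $H$ acts trivially on $F$. Now all global vector fields vanish along $F$, which gives $D\geqslant3F$, a contradiction.

So $X$ is homogeneous. Apart from $W$, the possibilities are $\PP^3$, a quadric, $\PP^1\times\PP^2$ and $(\PP^1)^3$. Lemma~\ref{lemma:atlas}(1) excludes all four.
\end{proof}

\section{Proof of the Characterization Theorem: Gorenstein case}
\label{section:Gor}

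\subsection{Anticanonical models}

The next lemma allows canonical singularities because we use it again in Section~\ref{section:nonGor}. The first half of its proof follows \cite[Section~5]{Pro12}.

\begin{lemma}
\label{lemma:genus}
Let $X$ be a Fano threefold with canonical Gorenstein singularities and a faithful action of $G$. Then $-K_X$ is very ample, and one of the following holds:
\begin{enumerate}
\item $g\geqslant7$;
\item $g=4$, $q=7$, the $A$-module $V$ is irreducible, and $X\subset\PP^5$ is the intersection of a $G$-invariant quadric and a $G$-invariant cubic.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Shi}, a non-empty base locus of $|-K_X|$ is either a smooth rational curve in the smooth locus, or one point at which $X$ has a hypersurface singularity. In both cases $G$ fixes a point with tangent space of dimension at most $4$, contrary to Lemma~\ref{lemma:atlas}(1). So $|-K_X|$ is free. By \cite[Theorem~2.12]{PCS}, it defines an embedding or a double cover of a threefold of minimal degree $g-1$. In either case $G$ acts faithfully on $V$, so $g\geqslant4$.

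We claim that $\PP(V^\vee)$ contains no $G$-invariant non-degenerate variety $Y$ of minimal degree with $\dim Y\in\{3,4\}$ and $\deg Y\geqslant3$. Such a $Y$ is a cone over the Veronese surface or a possibly singular rational normal scroll \cite{EH}. In the first case, Lemma~\ref{lemma:atlas}(1) shows that $A$ acts trivially on the vertex and on the Veronese surface, hence on $V$. In the second case, $A$ acts trivially on the base $\PP^1$ of the unique ruling, and $G$ fixes a point of this base. The members of the ruling give $A$-submodules of $V^\vee$ of dimension at most $4$, which are isomorphic by continuity. One of them is a $G$-module, so $A$ acts trivially on all of them. They span $V^\vee$, and the claim follows.

Thus $-K_X$ is very ample. By \cite[Theorem~2.14]{PCS}, the threefold $X$ is projectively normal, and for $g=4$ it is an intersection of a quadric and a cubic. For $g\geqslant5$, its ideal $I$ is generated by $I_2$ unless $I_2$ cuts out a fourfold of minimal degree $g-2$, which the claim forbids.

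Let $g=4$. Then $q=7$ by Lemma~\ref{lemma:atlas}(3), and the quadric and the cubic can be chosen $G$-invariant. By Lemma~\ref{lemma:atlas}(2) we have $(\Sym^3(U\oplus U^\vee))^A=0$. So $V$ is irreducible over $A$.

Let $g\in\{5,6\}$. Then $V$ is the sum of a faithful irreducible $G$-module and $k\leqslant g-4$ characters. By Lemma~\ref{lemma:atlas}(3) and Riemann--Roch,
$$\dim(\Sym^2V)^A\leqslant1+\tbinom{k+1}2<\tbinom{g-2}2=\dim I_2.$$
So $A$ acts non-trivially on $I_2$. This forces $g=6$, and $I_2$ is an irreducible $G$-module of dimension $6$. Since $\dim I_3=120-77=43$, the kernel of the surjection $I_2\otimes V\to I_3$ is a $G$-module of dimension $5$. Hence $A$ acts trivially on it. But Schur's lemma gives $\dim(I_2\otimes V)^A\leqslant2$, a contradiction.
\end{proof}

For the rest of this section, $X\not\simeq W$ is a Gorenstein $G\QQ$-Fano threefold, anticanonically embedded in $\PP^{g+1}$. Its singularities are isolated cDV points \cite{Reid}. If $f=f_2+f_3+\cdots$ is the equation of a singular cDV point in coordinates $x,y,z,t$, then
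\begin{equation}
\label{eq:cDV}
f_2\neq0,\qquad\text{and}\qquad f_3(x,y,z,0)\neq0\ \text{ whenever }\ f_2\in\CC t^2.
\end{equation}

\subsection{Equivariant smoothing}

Let $\TT^1=\operatorname{Ext}^1(\Omega^1_X,\OOO_X)$ be the space of first order deformations of $X$. For $P\in\Sing(X)$, let $T^1_P$ be its local counterpart. This is a cyclic $\OOO_{X,P}$-module, so $L_P=T^1_P/\mathfrak{m}_PT^1_P$ is a line. A one-parameter deformation of $X$ with non-zero class in every $L_P$ has smooth total space near $X$, so its nearby fibers are smooth.

\begin{lemma}[{cf. \cite[Section~4]{FL}}]
\label{lemma:onto}
The natural map $\TT^1\to\bigoplus_PL_P$ is surjective.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to X$ be a log resolution that is an isomorphism over the smooth locus $X^\circ$, with reduced exceptional divisor $E=\sum E_P$. The sheaf $\mathscr{G}=\Omega^2_Y(\log E)(-E)\otimes\pi^*\omega_X^{-1}$ restricts to $T_{X^\circ}$ on $X^\circ$. We use three known facts:
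\begin{itemize}
\item $\TT^1=H^1(X^\circ,T_{X^\circ})$, and likewise for $T^1_P$ on a punctured neighborhood of $P$ \cite{Sch};
\item $H^2(Y,\mathscr{G})=0$, by Steenbrink's vanishing theorem \cite[Theorem~2]{Ste};
\item $K_P=H^2_{E_P}(Y,\mathscr{G})$ is non-zero at every isolated rational hypersurface singularity of a threefold (\cite[Theorem~2.2]{NS}, in the form given in the introduction of \cite{FL}).
\end{itemize}
By the first two, the boundary map $\TT^1\to\bigoplus K_P$ is surjective. It factors through $\OOO_{X,P}$-linear maps $T^1_P\to K_P$. By the third, the kernel of such a map is a proper submodule of $T^1_P$, hence lies in $\mathfrak{m}_PT^1_P$. So $L_P$ is a quotient of $K_P$.
\end{proof}

Let $\mathscr{H}$ be the Hilbert scheme of $\PP^{g+1}$. The Euler sequence and Kodaira vanishing give $H^1(X,T_{\PP^{g+1}}|_X)=0$, and deformations of $X$ are unobstructed \cite{Nam}. So $\mathscr{H}$ is smooth at $[X]$, and there is an exact sequence of $G$-modules
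\begin{equation}
\label{eq:Hilb}
0\to H^0(X,T_X)\to\mathfrak{pgl}_{g+2}\to T_{[X]}\mathscr{H}\to\TT^1\to0.
\end{equation}
By Lemma~\ref{lemma:onto}, a general point near $[X]$ is a smooth anticanonically embedded Fano threefold $X'$. Compare \eqref{eq:Hilb} with the same sequence for $X'$. Since $H^0(X,T_X)=0$ by Proposition~\ref{prop:Aut}, we get $\dim\TT^1=h^1(T_{X'})-h^0(T_{X'})$, which equals $-\chi(T_{X'})$ by Nakano vanishing. Riemann--Roch and Lemma~\ref{lemma:onto} now give
\begin{equation}
\label{eq:moduli}
|\Sing(X)|\leqslant m:=\dim\TT^1=19-g-\rho(X')+h^{1,2}(X').
\end{equation}

\begin{proposition}
\label{prop:smoothing}
If $|\Sing(X)|\leqslant19$, then $X'$ can be chosen $G$-invariant. In particular, $G$ acts faithfully on $X'$.
\end{proposition}

\begin{proof}
Let $P\in\Sing(X)$. Embed the germ $(X,P)$ equivariantly in its tangent space $\CC^4$, with a $G_P$-semi-invariant equation $f$. We claim that $f$ is invariant. The group $B$ has no faithful representation of dimension less than $q-1$. So $G_P$ is $A$, $\mathfrak{A}_5$, $\mathfrak{S}_4$ or $\mumu_7\rtimes\mumu_3$, by Lemma~\ref{lemma:atlas}(4).

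The first two groups have no non-trivial characters. For the other two, the linear forms split into an irreducible module $\langle x,y,z\rangle$ and a character $\langle t\rangle$. For $\mathfrak{S}_4$, every semi-invariant quadratic form is a combination of $t^2$ and the invariant form in $x,y,z$. It is therefore invariant, and $f_2\neq0$ gives the claim. For $\mumu_7\rtimes\mumu_3$, choose $x,y,z$ of $\mumu_7$-weights $1,2,4$ and permuted cyclically by $\mumu_3$. The commutator subgroup $\mumu_7$ fixes $f$, and its invariant monomials of degree $2$ or $3$ are $t^2$, $t^3$ and $xyz$. By \eqref{eq:cDV}, the invariant monomial $xyz$ occurs in $f$. The claim follows.

The line $L_P$ is dual to $\CC f$, so $G_P$ acts trivially on it. Hence $\bigoplus L_P$ contains a $G$-invariant vector with no zero component. By Lemma~\ref{lemma:onto} and \eqref{eq:Hilb}, this vector lifts to some $v\in(T_{[X]}\mathscr{H})^G$. The fixed locus $\mathscr{H}^G$ is smooth at $[X]$ with tangent space $(T_{[X]}\mathscr{H})^G$. A curve in $\mathscr{H}^G$ tangent to $v$ gives the required smoothing.
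\end{proof}

\subsection{Fano threefolds of genus \texorpdfstring{$g\geqslant7$}{at least 7}}

Suppose that $g\geqslant7$. There is an isomorphism $\Pic(X)\simeq\Pic(X')$ preserving the intersection form and the canonical class \cite{JR}. So $G$ acts on $\Pic(X')$ with invariants of rank $1$. The smooth Fano threefolds with this property are those with $\rho=1$ \cite[Chapter~12]{IP} and the eight families of \cite[Theorem~1.2]{Pro13}. For $\PP^3$, the quadric, the quintic del Pezzo threefold, $W$ and $(\PP^1)^3$, formula \eqref{eq:moduli} would give $m<0$. The remaining families are these.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cp{6.3cm}cccc}
\hline
&$X'$&$g$&$\rho$&$h^{1,2}$&$m$\\
\hline
(a)&prime Fano threefolds&$7,8,9,10,12$&$1$&$7,5,3,2,0$&$18,15,12,10,6$\\
(b)&quartic double solid; cubic; intersection of two quadrics&$9,13,17$&$1$&$10,5,2$&$19,10,3$\\
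(c)&$(2,2)$-divisor in $\PP^2\times\PP^2$, or double cover of $W$ branched in a $(2,2)$-divisor&$7$&$2$&$9$&$19$\\
(d)&blow-up of $\PP^3$ in a sextic of genus $3$; blow-up of a quadric in a twisted quartic&$11,15$&$2$&$3,0$&$9,2$\\
(e)&double cover of $(\PP^1)^3$; divisor in $(\PP^1)^4$&$7,13$&$3,4$&$8,1$&$17,3$\\
(f)&intersection of divisors of degrees $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ in $(\PP^2)^3$&$16$&$3$&$0$&$0$\\
\hline
\end{tabular}
\end{center}

In every case $m\leqslant19$. By Proposition~\ref{prop:smoothing}, we may assume that $G$ acts faithfully on the smooth threefold $X'$. We exclude each row, using Lemma~\ref{lemma:atlas}(1) throughout. In particular, $A$ acts trivially on $\Pic(X')$, so every contraction of $X'$ is $A$-equivariant.

\smallskip
(a) If $g=7$, then $G$ acts faithfully on a curve of genus $7$ \cite[Corollary~4.3.5]{KPS}, hence on its $1$-forms, so $q=7$. The Hurwitz formula for $A$ reads
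$$12=168(2h-2)+84a_2+112a_3+126a_4+144a_7$$
with non-negative integers $h,a_i$. Reducing modulo $7$ gives $a_7\geqslant3$. Then the right side is at least $96$, a contradiction.

If $g\geqslant8$, then $G$ acts faithfully on the Hilbert scheme of conics $S$. For $g=8,9,10,12$ this is, respectively, the Fano surface of a smooth cubic threefold, a ruled surface over a curve of genus $3$, an abelian surface, and $\PP^2$ \cite[Theorem~1.1.1, Lemma~4.3.4, Proposition~B.6.1]{KPS}. As $h^0(\Omega^1_S)\leqslant5$, the group $A$ fixes all $1$-forms on $S$. It follows that $A$ acts trivially on $S$. Indeed, for $g=8$ the $1$-forms embed $S$ into $\operatorname{Gr}(2,5)$, by the tangent bundle theorem \cite{CG}. For $g=9$, the group $A$ acts trivially on the base and then on the fibers. For $g=10$ it acts by translations, and for $g=12$ we use \eqref{eq:Cr2}.

(b) In the first two cases $G$ would act faithfully on $\PP^3$ or $\PP^4$. In the third, $A$ acts trivially on the pencil of quadrics. So it fixes the vertices of the six singular members. These span $\PP^5$, so $A$ would be abelian.

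(c) The two conic bundles give a faithful action of $G$ on $\PP^2\times\PP^2$, and $\tau$ must exchange the factors. So $A$ acts through $U$ and $U^\tau$. The equation of $X'$, or of the branch divisor, gives an invariant form of bidegree $(2,2)$ that is not a multiple of an invariant form of bidegree $(1,1)$. Now apply Lemma~\ref{lemma:atlas}(2). For $G=M_{10}$, the center of $3.A$ acts on forms of bidegree $(2,2)$ by a non-trivial character. For $G=\PGL_2(\FF_q)$, Schur's lemma shows that the invariant forms are multiples of $(\sum x_iy_i)^2$. Both cases are contradictory.

(d) Let $C$ be the center of the blow-up. The group $A$ acts trivially on $H^{1,2}(X')\simeq H^{0,1}(C)$, hence on $C$. Since $C$ spans the ambient projective space, $A$ acts trivially on $X'$.

(e) The group $A$ acts trivially on each factor $\PP^1$, hence on $X'$.

(f) The three projections to $\PP^2$ are conic bundles and give the three edges of the nef cone. The group $G/A\simeq\mumu_2$ fixes one edge, contrary to the Fibration Theorem.

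\subsection{Fano threefolds of genus \texorpdfstring{$g=4$}{4}}

We are left with case (2) of Lemma~\ref{lemma:genus}. The next three lemmas finish the Gorenstein case.

\begin{lemma}
One has $X\simeq X_+$ or $X\simeq X_-$.
\end{lemma}

\begin{proof}
The irreducible representation $V_6$ of $A\simeq\operatorname{GL}_3(\FF_2)$ of dimension $6$ is $\{p_1=0\}\subset\CC^7$. Its invariant quadric is $p_2$, and its invariant cubics are spanned by $p_3$ and $c$. Let $M$ be a symmetric incidence matrix of $\PP^2(\FF_2)$. Then $\theta=M/\sqrt2$ is an involution of $V_6$ that normalizes $A$ and induces an outer automorphism. By Schur's lemma, $G$ acts on $\PP^5$ as $\langle A,\theta\rangle$. On $V_6$ we have
$$\sum_{\text{lines}}(x_i+x_j+x_l)^3=3p_3+3(p_1p_2-p_3)+6c=6c.$$
So $\theta$ exchanges $p_3$ and $\frac3{\sqrt2}c$, and the semi-invariant cubics are $p_3+\lambda c$ with $\lambda=\pm\frac3{\sqrt2}$.
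\end{proof}

\begin{lemma}
The threefold $X$ is smooth.
\end{lemma}

\begin{proof}
Here $\rho(X')=1$ and $h^{1,2}(X')=20$, so $|\Sing(X)|\leqslant34$ by \eqref{eq:moduli}. The stabilizer in $A$ of a singular point $P$ therefore has order at least $5$. So it contains $\mumu_7$, $\mathfrak{S}_3$ or $\mumu_2^2$.

In the first two cases $P$ is defined over $\QQ(\zeta_7)$. This is clear for $\mumu_7$, whose eigenvalues on $V_6$ are simple. The fixed points of $\mathfrak{S}_3$ are $(-3u-3v,u,u,u,v,v,v)$ in a suitable order of coordinates. For them $p_2=0$ becomes $2u^2+3uv+2v^2=0$, which has discriminant $-7$. Since $\sqrt2\notin\QQ(\zeta_7)$, Galois conjugation shows that $P$ is singular on both $X_+$ and $X_-$. The quadric $\{p_1=p_2=0\}$ is smooth, so $P$ is singular on $\{p_1=p_2=p_3=0\}$. By Vandermonde's determinant, the coordinates of $P$ take at most two values. Then $p_1=0$ makes $P$ real, contrary to $p_2=0$.

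In the third case, after replacing $P$ by $\tau(P)$ if needed, $\mumu_2^2$ fixes a line of $\PP^2(\FF_2)$ pointwise. Its fixed locus in $\PP^5$ consists of three real points, which are not on $X$, and the plane $\Pi$ of points $(u_1,u_2,u_3,v,v,v,v)$ with $p_1=0$. In terms of the elementary symmetric functions $e_k$ of the $u_i$, the set $X\cap\Pi$ is given by
$$e_1=-4v,\qquad e_2=10v^2,\qquad(3+\lambda)e_3=(8\lambda-60)v^3.$$
So we may take $v=1$, and the $u_i$ are the roots of $u^3+4u^2+10u-e_3$. This real polynomial has positive derivative on $\mathbb{R}$, so its roots are distinct. Thus the conic and the cubic that cut out $X$ in $\Pi$ meet in six distinct points. They meet transversally, so $X$ is smooth at these points.
\end{proof}

\begin{lemma}
The threefold $X$ is irrational.
\end{lemma}

\begin{proof}
Let $Q\supset X$ be the quadric. Bott's theorem gives $H^2(\Omega^1_Q)=H^3(\Omega^1_Q(-3))=0$, so $H^2(\Omega^1_Q|_X)=0$. The conormal sequence then embeds $H^2(\Omega^1_X)$ into $H^3(\OOO_X(-3))=H^0(\OOO_X(2))^\vee$. Both spaces have dimension $20$. So the tangent space of the intermediate Jacobian $J$ is the $A$-module
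$$(\Sym^2V_6)/\CC\simeq V_6\oplus V_6\oplus V_8,$$
where $V_8$ is irreducible of dimension $8$.

If $X$ is rational, the indecomposable principally polarized factors of $J$ are Jacobians of curves \cite[Corollary~3.26]{CG}. An $A$-orbit of factors has total dimension $6$, $8$, $12$, $14$ or $20$. The proper subgroups of $A$ of index at most $20$ have index $7$, $8$ or $14$. So an orbit with more than one factor has total dimension $8$ or $14$. As $20$ is not a sum of $8$'s and $14$'s, there is an invariant factor $\operatorname{Jac}(C)$ whose tangent space contains $V_6$.

By Torelli's theorem, the action of the simple group $A$ on this factor comes from a faithful action on $C$. An involution in $A$ has trace $2$ on $V_6$ and $0$ on $V_8$, hence trace at least $4$ on $H^1(C,\CC)$. By Lefschetz's formula it has a negative number of fixed points, which is absurd.
\end{proof}

\section{Proof of the Characterization Theorem: non-Gorenstein case}
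\label{section:nonGor}

Suppose that $X$ is a $G\QQ$-Fano threefold with $N>0$ non-Gorenstein points. We derive a contradiction. The facts we use on terminal singularities, baskets and Riemann--Roch are in \cite[Sections~6 and~10]{Reid}.

\subsection{Non-Gorenstein points}

Let $r_i$ be the indices in the basket of $X$. Reid's formula and Proposition~\ref{prop:Bogomolov} give
\begin{equation}
\label{eq:basket}
0<\tfrac13(-K_X)^3\leqslant(-K_X)\cdot c_2(X)=24-\sum\Big(r_i-\frac1{r_i}\Big).
\end{equation}

\begin{lemma}
\label{lemma:half}
Every non-Gorenstein point $P\in X$ is of type $\frac12(1,1,1)$. If $q=7$, then $G_P$ is $A$ or $\mathfrak{S}_4$. If $q=9$, then $G_P\simeq\mathfrak{A}_5$ and $N=12$. In both cases $N$ is even and $N\leqslant14$.
\end{lemma}

\begin{proof}
By \eqref{eq:basket} we have $N\leqslant15$, so Lemma~\ref{lemma:atlas}(4) applies to $G_P$. Let $r$ be the index of $P$. An extension of $G_P$ by $\mumu_r$ acts faithfully on the tangent space $T$ of the index one cover. The weights of $\mumu_r$ on $T$ are $(1,-1,a)$ or $(1,-1,a,0)$ with $a$ prime to $r$, or $(1,1,3,2)$ with $r=4$.

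Suppose that $G_P\supset A$; here we argue as in \cite[Section~2]{BCDP}. The extension of the perfect group $A$ is central, so it preserves the eigenspaces of $\mumu_r$. It is not abelian, so one of them has dimension at least $3$, by Lemma~\ref{lemma:atlas}(1). Hence $r=2$, and the $(-1)$-eigenspace $U$ has dimension $3$. The determinant on $U$ splits the extension of $A$, so $q=7$. Also $G_P\neq G$, because $G$ cannot act faithfully on $\PP(U)$. Finally, $U$ has no invariants of degree $1$, $2$ or $3$, so no $A$-invariant equation on $U\oplus\CC$ satisfies \eqref{eq:cDV}. Thus the cover is smooth.

Otherwise the orbit of $P$ has at least $8$ points, so $P$ contributes less than $3$ to the sum in \eqref{eq:basket}. Its basket is then a single point, so $P$ is a cyclic quotient singularity. Moreover $r=2$, except that $r=3$ is possible for an orbit of length $8$. In particular $r$ is prime to $q$. If $G_P=B$, then $(\FF_q,+)$ lifts to a normal subgroup of the extension, and all its $q-1$ non-trivial characters occur in $T$. This is impossible. So $G_P$ is $\mathfrak{S}_4$ or $\mathfrak{A}_5$.
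\end{proof}

Riemann--Roch and Kawamata--Viehweg vanishing now give
\begin{equation}
\label{eq:RR}
\dim V=\tfrac12(-K_X)^3+3-\tfrac N4,\qquad h^0(-2K_X)=\tfrac52(-K_X)^3+5-\tfrac N4.
\end{equation}
Together with \eqref{eq:basket}, this yields the key estimate
\begin{equation}
\label{eq:key}
\dim V\leqslant39-\tfrac52N.
\end{equation}

Let $\pi\colon Y\to X$ be the blow-up of the non-Gorenstein points, with exceptional planes $E_P$. Then $Y$ is terminal and Gorenstein, and $K_Y=\pi^*K_X+\frac12\sum E_P$. In a chart $\CC^3/\mumu_2$ at $P$, a section $s\in V$ has the form $h\,\partial_x\wedge\partial_y\wedge\partial_z$ with $h$ odd. If $h$ has order $k$, then $s$ is a section of $-K_Y$ that vanishes to order $\frac{k-1}2$ along $E_P$. In particular $V=H^0(Y,-K_Y)$. Let $\ell_P(s)$ be the linear part of $h$, which is the restriction of $s$ to $E_P$.

\begin{lemma}
\label{lemma:linear}
The map $\ell_P$ is non-zero on every non-zero $G$-submodule of $V$. Moreover, $V^A=0$.
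\end{lemma}

\begin{proof}
Suppose that $\ell_P$ kills a $G$-submodule containing $s\neq0$. Then $E_P$ has coefficient at least $1$ in the crepant pull-back of the average of $\operatorname{div}(s)$. This contradicts Proposition~\ref{prop:pairs}.

If $V^A\neq0$, there is a $G$-invariant $S\in|-K_X|$. By Proposition~\ref{prop:pairs}, adjunction and vanishing, $S$ is a K3 surface with Du Val singularities, and $A$ acts faithfully on it. By the first assertion, $S$ has a singular point $\CC^2/\mumu_2$ at $P$. So the $A$-invariant Picard group of its minimal resolution has rank at least $2$. But this rank is $1$ for every faithful action of $A$ on a smooth K3 surface (\cite{Muk}; see \cite[Section~2]{BCDP}).
\end{proof}

\subsection{End of the proof}

\begin{lemma}
One has $V=0$.
\end{lemma}

\begin{proof}
Suppose not. Then $\dim V\geqslant6$ by Lemma~\ref{lemma:linear}, so $N\leqslant13$ by \eqref{eq:key}. By Lemma~\ref{lemma:half}, every non-Gorenstein point $P$ has $G_P=A$ if $q=7$, and $G_P\simeq\mathfrak{A}_5$ if $q=9$. So the target of $\ell_P$ is an irreducible $G_P$-module of dimension $3$, and $\ell_P$ is surjective.

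We pass to the anticanonical model of $Y$, as in \cite{CPP,Fue}. The base locus of $|-K_Y|$ is disjoint from the planes $E_P$, and $-K_Y$ is positive on every curve disjoint from them. Hence $-K_Y$ is nef. It is big, because
$$(-K_Y)^3=(-K_X)^3-\tfrac N2=2\dim V-6>0.$$
So the anticanonical model is a canonical Gorenstein Fano threefold with a faithful action of $G$. It has the same module $V$, and Lemma~\ref{lemma:genus} applies to it.

If $q=7$, the kernel of $\ell_P\oplus\ell_{\tau(P)}$ is a $G$-submodule, hence zero. So $V$ has dimension $6$ and is reducible over $A$, contrary to Lemma~\ref{lemma:genus}.

If $q=9$, then $\dim V\geqslant9$ by Lemma~\ref{lemma:genus}, and $\dim V\leqslant9$ by \eqref{eq:key}. As $V^A=0$, the $G$-module $V$ is irreducible. By Lemma~\ref{lemma:atlas}(3), it has no $\mathfrak{A}_5$-quotient of dimension $3$. This contradicts the surjectivity of $\ell_P$.
\end{proof}

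Now \eqref{eq:RR} gives $(-K_X)^3=\frac N2-6$. So $N=14$, $q=7$ and $(-K_X)^3=1$. The ample Cartier divisor $L=-2K_X$ has $L^3=8$ and $h^0(L)=4$. By Lemma~\ref{lemma:atlas}(1), the group $A$ fixes every section of $L$. Let $\phi\colon X\dashrightarrow\PP^3$ be the map given by $|L|$.

Suppose that the image of $\phi$ is a curve. Its normalization is $\PP^1$, on which $G$ acts through $G/A$ and so fixes a point. The curve spans $\PP^3$, so its osculating plane at this point has contact of order at least $3$. This plane gives a $G$-invariant $D\in|L|$ with a component of multiplicity at least $3$. Then $(X,\frac12D)$ is not log canonical, contrary to Proposition~\ref{prop:pairs}.

So the image has dimension at least $2$. Restrict $\phi$ to the open set where $|L|$ has no base points and $A$ acts freely. Let $\Gamma\subset X$ be the closure of the preimage of a general line under this restriction. It is a non-empty $A$-invariant curve. The mobile part $M$ of $|L|$ satisfies $M\sim_\QQ aL$ with $0<a\leqslant1$, so
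$$L\cdot\Gamma\leqslant L\cdot M^2\leqslant8.$$
A general section of $L$ thus vanishes on a non-empty $A$-invariant set of at most $8$ points of the normalization of $\Gamma$. But the stabilizer of such a point acts faithfully on the component through it, so it is cyclic, of order at most $7$. Every orbit therefore has at least $168/7=24$ points.

This contradiction shows that every $G\QQ$-Fano threefold is Gorenstein. With Section~\ref{section:Gor}, it proves the Characterization Theorem and hence the Main Theorem. \qed

\end{document}
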